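# Fidelity susceptibility of interacting fermions near an anisotropic quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the scaling law of Mukherjee and Dutta for the fidelity susceptibility near an anisotropic quantum critical point, for lattice fermions with an arbitrary weak finite-range interaction. The proof covers band-touching points in any dimension whose correlation length exponents add up to more than one. It also determines the whole scaling function, which is that of a free Hamiltonian with renormalized parameters. The error is smaller by a power of the gap, uniformly in the aspect ratio. The same holds for the generalized fidelity susceptibilities, and for the fidelity between ground states whose couplings differ by a small fixed fraction of the gap. For an interacting semi-Dirac model we obtain the critical amplitudes and the finite-size crossover function exactly. The predicted saturation with the longer side holds for antiperiodic boundaries and fails when the shorter side is periodic.

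## I. INTRODUCTION

The overlap of neighbouring ground states is a standard probe of quantum phase transitions, since it requires no order parameter [1–3]. For a Hamiltonian $H(\lambda)=H(0)+\lambda H_I$ on $N$ unit cells, with eigenstates $\psi_n$ and energies $E_n$, the fidelity and the generalized fidelity susceptibility densities are

$$F=|\langle\psi_0(\lambda)|\psi_0(\lambda+\delta)\rangle|,\qquad \chi_l=\frac1N\sum_{n\ne0}\frac{|\langle\psi_n|H_I|\psi_0\rangle|^2}{(E_n-E_0)^l}.\tag{1}$$

The usual density is $\chi_{\rm f}=\chi_2$, so that $F=1-N\chi_{\rm f}\delta^2/2+\cdots$. In adiabatic perturbation theory, $\chi_{2r+2}$ gives the excitation probability after a ramp of power $r$ [4]. Near an isotropic critical point, scaling arguments give $\chi_{\rm f}\sim|\lambda|^{d\nu-2}$ [2,4,5].

Mukherjee and Dutta [6] extended these arguments to an anisotropic quantum critical point (AQCP), with exponent $\nu_\parallel$ along $m$ directions and $\nu_\perp$ along the other $d-m$. Their relations can be collected into

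$$\chi_{\rm f}\sim\epsilon^{\kappa-2},\qquad \epsilon=\max\big(|\lambda|,L_\parallel^{-1/\nu_\parallel},L_\perp^{-1/\nu_\perp}\big),\qquad \kappa=m\nu_\parallel+(d-m)\nu_\perp .\tag{2}$$

They checked Eq. (2) for free fermions at a semi-Dirac point. A scaling ansatz for $F$ in the thermodynamic limit [7] was later generalized to an AQCP and tested in the Kitaev model [8]. Further exact results, including recent ones on band touchings and the semi-Dirac point, also concern quadratic Hamiltonians [9–11]. For interacting systems in $d\ge2$ there are Monte Carlo calculations [5,12] and perturbative studies of merging Dirac points [13]. We know of no proof of Eq. (2) for interacting fermions.

In this paper we give such a proof at weak coupling, and we replace the proportionality in Eq. (2) by an asymptotic equality. Both the interaction and $H_I$ may be any finite-range, number-conserving, translation-invariant operators.

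Our tool is the convergent fermionic renormalization group [14–17], in a Banach-space form similar to Ref. [17]. The closest earlier works construct weakly interacting graphene [18] and Weyl semimetals, including the anisotropic regime where two Weyl nodes merge [19,20]. They study correlation and transport functions in infinite volume. Finite-size corrections have been controlled by this method for Ising models [21]. Here we need estimates that hold down to the finite-size gap for every shape and twist, in the presence of a time-dependent coupling.

The paper is organized as follows. Section II states and proves the general scaling relations. Section III applies them to an interacting semi-Dirac Hamiltonian, and Sec. IV contains our conclusions.

## II. GENERAL SCALING RELATIONS

### A. Fidelity and generalized fidelity susceptibility density

Consider fermions with $n_b$ orbitals per cell in a box of sides $L_1,\dots,L_d$ with boundary twists $\theta_i$. The allowed momenta are $k_i\in(2\pi\mathbb Z+\theta_i)/L_i$ with $-\pi<k_i\le\pi$. The Hamiltonian is

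$$H(\lambda)=\sum_{\mathbf k}c^\dagger_{\mathbf k}[h(\mathbf k)+u(\mathbf k)]c_{\mathbf k}+UH_{\rm int}+\lambda H_I .\tag{3}$$

Here $H_{\rm int}$ and $H_I$ are Hermitian, translation invariant, number conserving and of finite range. The matrix $h$ is a Hermitian trigonometric polynomial, invertible for $\mathbf k\neq0$.

Let $\nu_1,\dots,\nu_d$ be reciprocals of positive integers, and let $\nu_0=1$ for the frequency $k_0$. We give the monomial $k^\alpha$ the *weight* $\nu\cdot\alpha$, and put $\rho(k)=\max_i|k_i|^{1/\nu_i}$. We make two assumptions.

1. The Taylor series of $h$ at $0$ starts at weight one, and its part $h_*$ of weight one is invertible for $\mathbf k\ne0$.
2. $\kappa=\nu_1+\dots+\nu_d>1$.

Every such set of exponents is realized. An example is $h=\sum_i[\sin^{1/\nu_i}k_i\,\Gamma_i+(1-\cos k_i)^{1/\nu_i}\Gamma_{d+1}]$, with anticommuting Dirac matrices $\Gamma_i$.

The interaction moves the critical point. The term

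$$u(\mathbf k)=\sum_{\nu\cdot\alpha<1}u_\alpha\prod_i(\sin k_i)^{\alpha_i}$$

brings it back to $\lambda=0$. We define

$$\epsilon=\max\big(|\lambda|,L_1^{-1/\nu_1},\dots,L_d^{-1/\nu_d}\big),\qquad \omega_0=\min\Big(\tfrac12,\ \min_{\nu\cdot\alpha>1}(\nu\cdot\alpha-1)\Big).$$

Note that $\omega_0\le\kappa-1$ and $\omega_0\le\nu_{\min}=\min_i\nu_i$.

**Theorem.** *Fix $l_{\max}\ge2$ and $0<\omega<\omega_0$. There are $U_0>0$ and Hermitian matrices $u_\alpha$, $h_U(\mathbf k)$ and $M_U$, real analytic in $|U|<U_0$ and independent of $\lambda$, $L_i$ and $\theta_i$, with the following properties. The matrix $h_U$ is a polynomial of weight one. At $U=0$ it equals $h_*$, and $u$ vanishes.*

*For every $c>0$ there are $\epsilon_0,a,C>0$ such that the following holds. Suppose that $\epsilon\le\epsilon_0$ and*

$$\big\|(h_U(\mathbf k)+\lambda M_U)^{-1}\big\|\le\frac1{c\epsilon}\quad\text{at every allowed }\mathbf k.\tag{4}$$

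*Then, for $|\delta|\le a\epsilon$, the ground state of $H(\lambda+\delta)$ in Fock space is unique, and*

$$|\chi_l-\chi_l^*|\le C\,(1+\epsilon^{\kappa-l+\omega})\qquad(l=2,\dots,l_{\max}),\tag{5}$$

$$|\ln F-\ln F_*|\le CN\delta^2\,(1+\epsilon^{\kappa-2+\omega}).\tag{6}$$

*The starred quantities are those of the free Hamiltonian $H_*=\sum_{\mathbf k}c^\dagger_{\mathbf k}[h_U(\mathbf k)+\lambda M_U]c_{\mathbf k}$.*

The proof also identifies $M_U$ at $U=0$. It is the $\mathbf k=0$ value of the one-body part of $H_I$, Wick ordered with respect to the free ground state.

The free susceptibility is

$$\chi_l^*=\frac1N\sum_{\mathbf k}\sum_{+,-}\frac{|\langle +|M_U|-\rangle|^2}{(E_+-E_-)^l},\tag{7}$$

where $\pm$ run over the positive and negative eigenvectors of $h_U+\lambda M_U$. For $l>\kappa$, extending the sum beyond the Brillouin zone costs $O(1)$. The extended sum is exactly $\epsilon^{\kappa-l}$ times a function of $\lambda/\epsilon$, $L_i\epsilon^{\nu_i}$ and $\theta_i$. Equation (5) therefore identifies the scaling function of the interacting system.

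In the same way, for $\kappa<2$ and $L_i\to\infty$, Eq. (6) gives $-N^{-1}\ln F\simeq|\lambda|^\kappa$ times a function of $\delta/\lambda$. This is the form proposed in Refs. [7,8], here in the range $|\delta|\le a|\lambda|$.

**Corollary.** *Let $H_I$ be quadratic, and let its matrix $M_0$ at $\mathbf k=0$ be invertible and anticommute with $h_*$. Take antiperiodic boundaries. For small $U$ and $\epsilon$, and all ratios of $\lambda$ and the $L_i^{-1/\nu_i}$,*

$$\chi_l\asymp\epsilon^{\kappa-l}\ \ (l>\kappa),\qquad \chi_l\asymp\ln(1/\epsilon)\ \ (l=\kappa),\qquad \chi_l=O(1)\ \ (l<\kappa).$$

Here $\asymp$ denotes upper and lower bounds up to constants. For $l=2>\kappa$ this is Eq. (2).

*Proof.* Since $(h_*+\lambda M_0)^2=h_*^2+\lambda^2M_0^2$, the eigenvalues at $U=0$ have modulus $\asymp\rho(\mathbf k)+|\lambda|$. The interaction changes them by a relative amount $O(U)$. With antiperiodic boundaries $\rho(\mathbf k)+|\lambda|\ge\epsilon$, so Eq. (4) holds with a fixed $c$. Each momentum then contributes at most $C(\rho+\epsilon)^{-l}$ to the sum in Eq. (7).

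The matrix $M_0$ maps the negative spectral subspace of $h_*$ onto the positive one. By continuity and homogeneity, each momentum with $\rho\ge K\epsilon$ contributes at least $\rho^{-l}/C$, for a large constant $K$. For $K\epsilon\le s\le1$, a shell $s\le\rho\le2s$ contains $\asymp Ns^\kappa$ momenta. Summing over shells and using Eq. (5) gives the claim. ∎

The rest of this section proves the theorem. Increasing $\omega$ slightly, we may assume that $\kappa+\omega$ is not an integer. We may also multiply $H_I$ by a small fixed number $t$ and divide $\lambda$ by it, since this changes only the constants. We fix an integer $p>\max(d+1,\,l_{\max},\,2/\nu_{\min})$.

### B. Integration of a single energy scale

We study

$$\mathcal Z[A]={\rm Tr}\,\mathbf T\exp\Big[-\int_0^\beta\big(H(0)+A(\tau)H_I\big)d\tau\Big].$$

By Wick's theorem, its expansion about the free Hamiltonian $h$ is that of a Grassmann Gaussian average of $e^{V_{\rm bare}}$, with covariance

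$$\hat g(k)=(ik_0+h(\mathbf k))^{-1}.$$

The potential $V_{\rm bare}$ is minus the time integral of the terms $u$, $UH_{\rm int}$ and $tAH_I$. We let $A$ depend on $x=(\tau,\mathbf x)$ and couple it to the density of $H_I$. Operators are represented by their antisymmetrized symbols, and equal-time covariances by the mean of the one-sided limits.

A *potential* $V=\sum_{n,q}V_{n,q}$ is a translation-invariant, charge-conserving series on $\mathbb R\times\mathbb Z^d$. The term $V_{n,q}$ has degree $n$ in the Grassmann fields and degree $q$ in $A$, and its kernel is a measure. For an energy $s\le1$, put $|x|_s=\max_is^{\nu_i}|x_i|$.

Let $|V_{n,q}|_{s,p}$ be the total variation of the kernel, with one point fixed and orbitals summed, against the factor $(1+{\rm diam}_s)^p$. Here ${\rm diam}_s$ is the diameter of the set of points in the distance $|\cdot|_s$. Define

$$\|V\|_{s,R,p}=s^{-1-\kappa}\sum_{n,q}(Rs^{\kappa/2})^n\,s^q\,|V_{n,q}|_{s,p}.$$

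Given two covariances $g$ and $\bar g$, let $\mathcal R=\sum_{r\ge1}\mathcal R_r$, where

$$\mathcal R_r(V)=\frac1{r!}\sum_{\mathcal T}\int d\mu_{\mathcal T}(\xi)\;e^{\sum_{v,w}\xi_{vw}\Delta_{vw}[\bar g]}\prod_{\{v,w\}\in\mathcal T}\big(\Delta_{vw}[g]+\Delta_{wv}[g]\big)\prod_{v=1}^rV(\psi_v)\Big|_{\psi_v=\psi}.\tag{8}$$

The sum is over trees on $r$ labelled vertices. The operator $\Delta_{vw}$ contracts a $\psi$ of factor $v$ with a $\bar\psi$ of factor $w$.

The tree formula [15,16] states that, for $\bar g=g$, one has $\mathcal R(V)=\ln\mathbb E_g\,e^{V(\psi+\cdot)}$ order by order in $V$. The $\mu_{\mathcal T}$ are fixed probability measures on positive semidefinite matrices with unit diagonal. We allow the loop covariance $\bar g$ to differ from the tree covariance $g$, because this will describe a finite system.

We say that $\bar g$ has *determinant bound* $\gamma$ at scale $s$ if

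$$\big|\det[\xi_{v_iw_j}\bar g(x_i-y_j)]_{i,j\le\ell}\big|\le(\gamma^2s^\kappa)^\ell$$

for all $\ell$ and all choices of points, orbitals, labels and $\xi$. By Gram's inequality this holds when the integral, or normalized sum, of the norm of its Fourier transform is at most $\gamma^2s^\kappa$. By Laplace's expansion, determinant bounds add when covariances are added.

**Lemma 1.** *Let $\int\|g(x)\|(1+|x|_s)^{2p}dx\le B/s$, let $\bar g$ have determinant bound $\gamma$, and let $R\ge8\gamma$. Then*

$$\|\mathcal R_r(V)\|_{s,R/2,p}\le(CB/\gamma^2)^{r-1}\|V\|_{s,R,p}^r,\tag{9}$$

*and likewise with $2p$ in place of $p$. Suppose $\bar g'$ has the same determinant bound and $\|\bar g(x)-\bar g'(x)\|\le\eta s^\kappa(1+|x|_s)^p$. Then replacing $\bar g$ by $\bar g'$ changes $\mathcal R_r(V)$, in the norm on the left of Eq. (9), by at most $\eta\gamma^{-2}(CB/\gamma^2)^{r-1}\|V\|^r_{s,R,2p}$.*

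*Proof.* The first statement is the standard estimate [14,16]. Consider a vertex with $n$ legs and $d_v$ tree lines. Each leg not used by the tree is external or enters a determinant. In units of $s^{\kappa/2}$, the vertex therefore costs at most

$$\frac{n!}{(n-d_v)!}(R/2+\gamma)^{n-d_v}\le d_v!\,\gamma^{-d_v}R^n .$$

The diameter factor of a connected term is at most the product of those of its vertices and tree lines. We integrate positions from the leaves inwards, at a cost $CB/s$ per line, and the powers of $s$ cancel. For $r\ge2$ there are $(r-2)!/\prod_v(d_v-1)!$ trees with given degrees. The sum of $\prod_vd_v$ over degree sequences is $\binom{3r-3}{r-2}\le8^{r-1}$. This proves Eq. (9).

For the second statement, interpolate linearly between $\bar g$ and $\bar g'$ and expand in cofactors. A determinant changes by at most $\ell^2(4\gamma^2s^\kappa)^{\ell-1}$ times the largest change of an entry. That change is at most $\eta s^\kappa$ times the diameter factor of the whole term. Since $\ell^24^{\ell-1}\le9^\ell$, the previous argument applies with $3\gamma$ for the loop legs. ∎

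Thus $\mathcal R$ is analytic on a small ball, and Cauchy's estimates give Lipschitz bounds there.

Let $f$ be a smooth function with values in $[0,1]$, even in each variable, equal to $1$ for $\rho\le1/2$ and to $0$ for $\rho\ge1$. Put $f_s(k)=f(s^{-\nu_0}k_0,\dots,s^{-\nu_d}k_d)$ and $s_j=b^{-j}$, with $b$ large. Up to the end of Sec. II D, constants $C$ are independent of $b$ and $c$, while $C_b$ may depend on $b$.

At step $j$, all fields and covariances will have Fourier support in $\rho\le s_j$. We therefore identify two potentials if their Fourier kernels agree whenever all fermion momenta lie in this set. Equation (8) respects this identification. Let $\mathcal B_j$ be the resulting space of potentials with no $\psi$-independent part, with the quotient norm $\|\cdot\|_j$ of $\|\cdot\|_{s_j,R,p}$.

The *local part* $\mathcal LV$ consists of two pieces. One is the Taylor terms $c_\alpha k^\alpha$ of $\hat V_{2,0}$ with weight at most one. The other is $\int A\bar\psi c_A\psi$, where $c_A$ is $\hat V_{2,1}$ at zero momenta.

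**Lemma 2.** *The projection $\mathcal L$ has norm at most $C$. On its range, $\|\cdot\|_j$ is equivalent, uniformly in $j$, to $\sum_\alpha s_j^{\nu\cdot\alpha-1}\|c_\alpha\|+\|c_A\|$, which is nondecreasing in $j$. Moreover,*

$$\|V\|_{j+1}\le Cb\,\|V\|_{s_j,R/2,p},\qquad\text{and}\qquad \|V\|_{j+1}\le Cb^{-\omega_0}\|V\|_{s_j,R/2,p}\ \text{ if }\mathcal LV=0.\tag{10}$$

*The same holds with $2p$ in place of $p$.*

*Proof.* Write $s=s_j$ and $s'=s/b$. Taylor coefficients are moments of the kernel, of order at most $p$. Conversely, $k^\alpha$ is represented by $k^\alpha f_{2s}$, whose kernel has size $O(s^{\nu\cdot\alpha})$. This gives the first two statements.

The change of norm multiplies the term $(n,q)$ by at most $b^{1+\kappa-q}(2b^{-\kappa/2})^n$. This is at most $16b^{1-\kappa}$ for $n\ge4$, and equals $4b^{1-q}$ for $n=2$. It remains to treat $n=2$ and $q\le1$ when $\mathcal LV=0$.

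For $q=0$, we may replace the kernel $V_{2,0}(y)$ by its convolution with the Schwartz function $\varphi$ whose transform is $f_{2s'}$. Expand $\varphi(x-y)$ in $y$ to total degree $p-1$, and integrate over $x$ against $(1+|x|_{s'})^p$. The term $y^\alpha$ contributes at most $Cb^{-\nu\cdot\alpha}|y|_s^{|\alpha|}$. The remainder contributes at most $C|y|_{s'}^p\le Cb^{-2}|y|_s^p$.

Terms with $\nu\cdot\alpha\le1$ drop out, because the corresponding moments vanish. We thus gain a factor $Cb^{-1-\omega_0}$. For $q=1$, we convolve both fermion legs and expand about the source point. The constant term drops out, and we gain $Cb^{-\nu_{\min}}$. ∎

### C. The interacting critical point

Decompose the covariance into

$$\hat g_{\rm UV}=(1-f_1)\hat g,\qquad \hat g_j=(f_{s_j}-f_{s_{j+1}})\hat g .$$

Our assumptions give $\|\partial^\alpha\hat g\|\le C_\alpha\rho^{-1-\nu\cdot\alpha}$ for $\rho\le1$. Hence, for every $n$,

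$$\int\|\hat g_j\|\,dk\le Cs_j^\kappa,\qquad \|g_j(x)\|\le C_{b,n}\,s_j^\kappa(1+|x|_{s_j})^{-n}.\tag{11}$$

Lemma 1 therefore applies to $g_j$, with $\gamma$ independent of $b$.

It also applies to $g_{\rm UV}$ at $s=1$. The difference $\hat g_{\rm UV}-(ik_0+1)^{-1}$ is smooth and $O(k_0^{-2})$ together with its derivatives, so it has a Gram bound and decays rapidly in space-time. The remaining term is a time-ordered free-fermion covariance, which has determinant bound $2$ at every temperature [22]. Our equal-time convention adds to it only the Gram kernel $\frac12\delta_{xy}$.

We choose $\gamma$ large enough for all covariances used here and in Sec. II D. We then set $R=8\gamma$, take $b$ large, and finally take $U$ and $t$ small. In this subsection $\bar g=g$, and all norms use the power $2p$.

Integrating $g_{\rm UV}$ gives $V_0(U,t,u)\in\mathcal B_0$, analytic near zero. (The bare potential is a polynomial, so Lemma 1 can be used with $2R$.) Let $V_{j+1}$ be the $\psi$-dependent part of $\mathcal R(V_j)$, computed with $g_j$.

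*Quadratic potentials.* If $V$ is quadratic in the fields, the $\psi$-dependent part of $\mathcal R(V)$ is $V$ plus chains $Vg_jV\cdots$. These contain no loop. They also have no local part, because $\hat g_j$ vanishes near $k=0$.

Let $T=(P,M)$, where $P(k)$ is a matrix polynomial of weight one and $M$ is a matrix. Start a trajectory at

$$V_0^G=-\int\bar\psi\,(P+AM)\,\psi .$$

Its local part never changes. By Lemmas 1 and 2, the norm $y_j$ of the rest obeys $y_{j+1}\le\frac12y_j+C_b(|T|+y_j)^2$. For small $T$ we obtain $\|V_j^G\|_j\le C|T|$ for all $j$.

*Convergence to a quadratic trajectory.* The difference $W_j=V_j-V_j^G$ obeys

$$W_{j+1}=(1+S_j)W_j+\mathcal N_j(T,W_j),\qquad \|\mathcal N_j\|_{j+1}\le C_b\big(|T|+\|W_j\|_j\big)\|W_j\|_j .$$

The linear map $S_j$ consists of self-contractions and vanishes on quadratic potentials. Put $X_j=\mathcal LW_j$, $Y_j=(1-\mathcal L)W_j$ and $\mathcal A_j=(1-\mathcal L)(1+S_j)$. By Eq. (10), $\|\mathcal A_j\|\le Cb^{-\omega_0}\le\frac12b^{-\omega}$. We solve for $X$ backwards and for $Y$ forwards:

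$$X_j=-\sum_{i\ge j}\mathcal L(S_iY_i+\mathcal N_i),\qquad Y_j=\mathcal A_{j-1}\cdots\mathcal A_0Y_0+\sum_{i<j}\mathcal A_{j-1}\cdots\mathcal A_{i+1}(1-\mathcal L)\mathcal N_i .\tag{12}$$

Both sums are bounded operations in the norm $\sup_js_j^{-\omega}\|W_j\|_j$. For the first sum this follows from the monotonicity in Lemma 2.

Substituting the second equation into the first leaves a linear term in $Y_0$ plus a bounded linear image of $\mathcal N$. For small $T$ and $Y_0$ this is a contraction. Its unique small solution is analytic in $(T,Y_0)$ and satisfies

$$\|W_j\|_j\le C_b\,s_j^\omega\|Y_0\|_0 .\tag{13}$$

Write $X_0=\Psi(T,Y_0)$. If $Y_0$ is quadratic, the iteration stays quadratic, and so $\Psi=0$.

*Matching.* The physical trajectory is of this form if

$$\mathcal LV_0(U,t,u)=V_0^G(T)+\Psi\big(T,(1-\mathcal L)V_0(U,t,u)\big).\tag{14}$$

At $U=t=0$ everything is quadratic, and Eq. (14) reduces to $-\mathcal L\int\bar\psi u\psi=V_0^G(T)$. This is an invertible linear system for $(u,T)$. The Taylor coefficients of $u$ of weight less than one depend on the $u_\alpha$ in a triangular way, and $T$ accounts for those of weight one and for $c_A$.

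The implicit function theorem now gives a unique small analytic solution $u(U,t)$, $T(U,t)$. Rescaling $A$ shows that $u$ and $P$ do not depend on $t$, and that $M$ is proportional to $t$.

At $U=0$, the terms linear in $A$ evolve only by self-contractions. This gives the value of $M$ stated after the theorem.

Consider the antilinear map that exchanges $\psi(\tau,\mathbf x)$ with $\bar\psi(-\tau,\mathbf x)$, reflects $A$ in time and reverses products. It preserves all covariances, because $\hat g(k_0,\mathbf k)^\dagger=\hat g(-k_0,\mathbf k)$. For real $U$ and $t$, uniqueness then implies that $u_\alpha$ and $M$ are Hermitian. It also gives $P=ik_0(Z-1)+h_1(\mathbf k)$, with $Z$ and $h_1$ Hermitian and $Z$ close to $1$. We define

$$h_U=Z^{-1/2}(h_*+h_1)Z^{-1/2},\qquad M_U=Z^{-1/2}MZ^{-1/2}.\tag{15}$$

### D. Finite system

Set $L_0=\beta\ge1/\epsilon$ and $\theta_0=\pi$. The covariances of the finite system are the sums over images

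$$\bar g_j(x)=\sum_{n\in\mathbb Z^{d+1}}e^{-in\cdot\theta}g_j(x+nL),$$

or, equivalently, sums over the allowed $k$.

A potential on infinite space-time defines one on the finite system. We extend the fields by the boundary conditions, and integrate one point over a period and the others over all space-time. In the tree formula of the finite system, the sum over images on a tree line is absorbed by translating the branch beyond that line. The twist phases cancel by charge conservation.

The integration of scale $j$ in the finite system is therefore exactly Eq. (8), with tree covariance $g_j$ and loop covariance $\bar g_j$. Call the resulting potentials $V_j^L$. They use the counterterm $u$ found above, and we measure them with the power $p$.

For $s\ge\epsilon/2$, the definition of $\epsilon$ gives

$$\#\{k:\rho(k)\le s\}\le C\beta Ns^{1+\kappa},\qquad \#\{\mathbf k:\rho(\mathbf k)\le s\}\le CNs^\kappa .\tag{16}$$

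So $\bar g_j$ has a determinant bound independent of $b$, as long as $s_{j+1}\ge\epsilon$. Next, $|nL|_s\ge|n|_\infty(s/\epsilon)^{\nu_{\min}}$ for $s\ge\epsilon$. With Eq. (11) and our choice of $p$, this gives

$$\|\bar g_j(x)-g_j(x)\|\le C_b\,(\epsilon/s_j)^2\,s_j^\kappa\,(1+|x|_{s_j})^p .$$

The same holds for $g_{\rm UV}$ with $s=1$.

Let $D_j=\|V_j^L-V_j\|_j$. On a small ball, one step has Lipschitz constant at most $Cb$. The change of the $\psi$-dependent part caused by replacing $g_j$ with $\bar g_j$ in the loops is analytic in $V_j$. It vanishes at $V_j^G$, whose chains contain no loop. Lemma 1, Cauchy's estimate and Eq. (13) then give

$$D_{j+1}\le Cb\,D_j+C_b(|U|+|t|)\,\epsilon^2s_j^{\omega-2},\qquad D_0\le C(|U|+|t|)\,\epsilon^2 .$$

The inhomogeneous term grows by a factor $b^{2-\omega}\ge2Cb$ per step. By induction, $D_j\le C_b(|U|+|t|)\epsilon^2s_j^{\omega-2}$. Hence $V_j^L$ stays in the small ball, and

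$$\|V_j^L-V_j^G\|_j\le C_b(|U|+|t|)\,s_j^\omega\qquad(s_j\ge\epsilon).\tag{17}$$

We stop at the last $J$ for which $s=s_J\ge K\epsilon$, where $K\ge2$ will depend on $c$. Let $\mathcal E_{\rm UV}$ and $\mathcal E_j$ be the $\psi$-independent terms produced on the way, and let $\mathcal Z_0$ be the partition function of $h$. For $|A|\le s$,

$$\mathcal Z[A]=\mathcal Z_0\,e^{\mathcal E_{\rm UV}+\sum_{j<J}\mathcal E_j}\;\mathbb E_{f_s\hat g}\,e^{V_J^L}.\tag{18}$$

The last average is a finite-dimensional Berezin integral. Both sides of Eq. (18) are analytic in a polydisc of $(U,t)$ and have the same Taylor series, so the identity is exact.

*The last integration.* Write $A=\lambda+A'$ and $T_\lambda=P+\lambda M$, and set

$$\mathcal D=ik_0+h+T_\lambda,\qquad \mathcal D_*=ik_0+h_*+T_\lambda=Z^{1/2}(ik_0+h_U+\lambda M_U)Z^{1/2}.$$

For allowed $\mathbf k$ and real $k_0$,

$$\|\mathcal D^{-1}\|,\ \|\mathcal D_*^{-1}\|\le\begin{cases}C/\rho(k),&\rho(k)\ge\epsilon,\\ C/(c\epsilon),&\rho(k)\le\epsilon.\end{cases}\tag{19}$$

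The first line follows from the smallness of $T$. The second follows from Eq. (4) and $\|h-h_*\|\le C\epsilon^{1+\omega_0}$, once $\epsilon_0$ is small.

Summing the chains shows that $V_J^G(\psi;\lambda)$ has kernel $-Q$, where

$$Q=T_\lambda(1+\hat g_<T_\lambda)^{-1},\qquad \hat g_<=(f_1-f_s)\hat g,\qquad \|\hat g_<T_\lambda\|\le\tfrac12 .$$

We absorb this term in the Gaussian measure. This produces a nonzero determinant, independent of $A'$, and the new covariance

$$\hat g'=(1+f_s\hat gQ)^{-1}f_s\hat g=f_s\,(1+\hat g_<T_\lambda)\,\mathcal D^{-1}.$$

By Eqs. (16) and (19), its squared Gram constant is at most $C(s^\kappa+\epsilon^\kappa/c)$. Choosing $K^\kappa\ge1/c$ makes this at most $2Cs^\kappa$. This is why $\gamma$, and hence $U_0$, does not depend on $c$.

We also need a decaying tree covariance. Multiply $\hat g'$ by a smooth function of $|\det\mathcal D|^2/s^{2n_b}$ that vanishes near zero and equals one at all allowed momenta. Equation (19) permits a choice depending only on $c$ and $b$. The product is smooth on the scale $s$ for all $k$, and its sum over images is $g'$. Lemma 1 thus applies, with $B$ depending on $c$.

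The remaining potential is $V_J^L(\psi;\lambda+A')-V_J^G(\psi;\lambda)$. Replace $s^q$ in the norm by $(a's)^q$, with $a'\le1/2$. By Eq. (17), this potential then has norm at most $C_b(a'+s^\omega)$. We choose $a'$ and $\epsilon_0$ small, depending on $c$, so that the series (9) converges with room to spare. The last average is then a nonzero constant times $e^{\mathcal E_J}$.

*Uniqueness of the ground state.* Fix the sizes and a constant source $\lambda+\delta$ with $|\delta|\le a's$. Choose a ground state that is also an eigenvector of the particle number and of the twisted translations, and let $\Pi$ be its projector. Since $\Pi$ equals its average over translations, it is an admissible interaction, whose range is the size of the box.

Add $z\Pi$ to the Hamiltonian. There are finitely many steps, and each converges with room to spare. They therefore still converge for complex $|z|\le z_0$, with $z_0$ independent of $\beta$. The partition function has no zero in this disc.

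If the ground state has multiplicity $n_0$, the partition function equals

$$e^{-\beta E_0}\big[e^{-\beta z}+n_0-1+o(1)\big]$$

as $\beta\to\infty$, where the $o(1)$ term does not depend on $z$. For $n_0\ge2$ this has a zero with $|z|=O(1/\beta)$. Hence $n_0=1$.

### E. Comparison with the free Hamiltonian

From now on, constants may depend on $b$ and $c$, and $A'$ depends only on $\tau$. Let $\mathcal Z_*$ be the partition function of $H_*$ with the same source. We claim that, for a small constant $a$ and $|A'|\le a\epsilon$,

$$\ln\frac{\mathcal Z[\lambda+A']}{\mathcal Z_*[\lambda+A']}={\rm const}+N\sum_{q\ge1}\int K_q(\tau_1,\dots,\tau_q)\prod_{i=1}^qA'(\tau_i)\,d\tau_i .\tag{20}$$

The kernels are translation invariant on the time circle. For $q\ge2$ and $2\le l\le l_{\max}$, they obey

$$\int|K_q|\,({\rm diam})^{l-1}\,d\tau_2\cdots d\tau_q\le C\,(2a\epsilon)^{2-q}\,(1+\epsilon^{\kappa-l+\omega}),\tag{21}$$

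uniformly in $\beta\ge1/\epsilon$. Here diam is the largest distance between the times. We prove this by passing through the Gaussian theory

$$\mathcal Z^G[A]=\det\big[1+f_1\hat g\,(P+AM)\big].$$

*From $\mathcal Z$ to $\mathcal Z^G$.* The Gaussian theory is integrated by the same steps, with $V_j^G$ in place of $V_j^L$. By Eq. (17) and the Lipschitz bounds, the two versions of $\mathcal E_j$ differ by $O(s_j^\omega)$ in norm, for every $j\le J$.

Since $|\lambda|\le s_j/2$, the shift $A=\lambda+A'$ only halves the source radius. The contribution of scale $j$ to the left side of Eq. (21) is therefore at most

$$Cs_j^{1+\kappa+\omega}\,(a's_j)^{-q}\,s_j^{1-l}\le C\,(a'\epsilon)^{2-q}\,s_j^{\kappa-l+\omega}.$$

The ultraviolet term contributes $O(2^q)$. Summing over $j$ gives a bound of the form (21).

*From $\mathcal Z^G$ to $\mathcal Z_*$.* For $q\ge2$, the terms of order $q$ in $\ln\mathcal Z^G$ and $\ln\mathcal Z_*$ are

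$$\frac{(-1)^{q+1}}q\,{\rm Tr}\,(GMA')^q\quad\text{and}\quad\frac{(-1)^{q+1}}q\,{\rm Tr}\,(G_*MA')^q,$$

where $\hat G=f_1(ik_0+h+f_1T_\lambda)^{-1}$ and $\hat G_*=\mathcal D_*^{-1}$.

Fix an allowed $\mathbf k$, and put $\Omega=\epsilon+\rho(\mathbf k)$. For $\rho(k)\le1/2$ we have $\hat G-\hat G_*=-\mathcal D^{-1}(h-h_*)\mathcal D_*^{-1}$. Elsewhere we bound the two terms separately. Equation (19) gives

$$\|\partial_{k_0}^n(\hat G-\hat G_*)\|\le C_n(|k_0|+\Omega)^{\omega-1-n}.$$

Split the frequency integral at $|k_0|=1/|\tau|$ when $\Omega|\tau|\le1$, and integrate by parts otherwise. For every $n$, this yields

$$\|G(\tau)-G_*(\tau)\|\le C_n|\tau|^{-\omega}(1+\Omega|\tau|)^{-n}.$$

We also have $\|G_*(\tau)\|\le Ce^{-\Omega|\tau|/C}$, from the gap of $h_U+\lambda M_U$.

Multiply these functions by $(1+\Omega|\tau|)^{l-1}$. Then $G$ and $G_*$ have $L^1$ norms $O(\Omega^{-1})$ and $L^2$ norms $O(\Omega^{-1/2})$. Their difference gains a factor $\Omega^\omega$ in both norms, since $\omega<1/2$. The same bounds hold on the circle, because $\beta\Omega\ge1$.

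In each trace, estimate two lines in $L^2$ and the others in $L^1$. The momentum $\mathbf k$ then contributes at most $N^{-1}C^q\epsilon^{2-q}\Omega^{\omega-l}$ to the left side of Eq. (21). By Eq. (16),

$$\frac1N\sum_{\mathbf k}\Omega^{\omega-l}\le C(1+\epsilon^{\kappa-l+\omega}).$$

This completes the proof of Eqs. (20) and (21).

*Susceptibilities.* The symmetric kernel $2NK_2$ is the difference between the connected imaginary-time correlations of the driving term in $H$ and in $H_*$. Both ground states are unique. At fixed size, the spectral representation therefore gives

$$\lim_{\beta\to\infty}\frac1N\int_0^{\beta/2}\tau^{l-1}\langle H_I(\tau)H_I(0)\rangle_c\,d\tau=(l-1)!\,\chi_l,$$

and likewise for $H_*$. Equation (21) with $q=2$ proves Eq. (5).

*Fidelity.* We write the overlap as a partition function with an interface in imaginary time, as in Ref. [23]. Let $A'=\delta$ on half of the circle and $A'=0$ on the other half. Then

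$$2\ln F=\lim_{\beta\to\infty}\Big(\ln\mathcal Z[\lambda+A']-\tfrac12\ln\mathcal Z[\lambda]-\tfrac12\ln\mathcal Z[\lambda+\delta]\Big),$$

and likewise for $F_*$.

Insert Eq. (20). The constant and the linear term cancel. For fixed time differences, consider the set of $\tau_1$ for which all $q$ times lie in the first half. Its measure differs from $\beta/2$ by at most $2\,{\rm diam}$. Equation (21) with $l=2$ thus bounds the term of order $q$ by

$$CN\delta^2\,2^{2-q}(1+\epsilon^{\kappa-2+\omega}).$$

Summing over $q\ge2$ proves Eq. (6), and completes the proof of the theorem. ∎

## III. MODEL AND HAMILTONIAN

We now take spinless fermions with two orbitals in $d=2$:

$$h(\mathbf k)=(2-\cos k_\parallel-\cos k_\perp)\sigma_x+\sin k_\perp\,\sigma_y,\qquad H_{\rm int}=\sum_{\mathbf x,\mathbf r}w(\mathbf r)\big(n_{\mathbf x,1}-\tfrac12\big)\big(n_{\mathbf x+\mathbf r,2}-\tfrac12\big).\tag{22}$$

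Here $w$ is any real finite-range function, even in $r_\parallel$. The bands touch at a single semi-Dirac point, with $h_*=\frac12k_\parallel^2\sigma_x+k_\perp\sigma_y$. Thus $\nu_\parallel=1/2$, $\nu_\perp=1$, $\kappa=3/2$ and $\omega_0=1/2$.

The model has four symmetries: parallel reflection, complex conjugation, inversion with exchange of orbitals, and particle-hole conjugation. They send a quadratic kernel $Q(k)$, respectively, to

$$Q(k_0,-k_\parallel,k_\perp),\qquad Q(-k)^*,\qquad \sigma_xQ(k_0,-\mathbf k)\sigma_x,\qquad -\sigma_zQ(-k)^{\sf T}\sigma_z .$$

All four preserve the cutoff covariances, so by uniqueness they preserve $u$ and $P$. Together with Hermiticity, they force $Z$ to be a scalar and

$$u=\mu_c(U)\sigma_x,\qquad h_U=v_\parallel k_\parallel^2\sigma_x+v_\perp k_\perp\sigma_y ,$$

with $v_\parallel=\frac12+O(U)$ and $v_\perp=1+O(U)$. A single hopping amplitude therefore has to be tuned to reach the AQCP.

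**Staggered potential.** The perturbation of Ref. [6] is $H_I=\sum_{\mathbf x}(n_{\mathbf x,1}-n_{\mathbf x,2})$. It is real and odd under inversion, so $M_U=\zeta\sigma_z$ with $\zeta=1+O(U)$. Writing $\Delta=\zeta\lambda$, Eq. (7) becomes

$$\chi_{\rm f}^*=\frac{\zeta^2}{4L_\parallel L_\perp}\sum_{\mathbf k}\frac{v_\parallel^2k_\parallel^4+v_\perp^2k_\perp^2}{(\Delta^2+v_\parallel^2k_\parallel^4+v_\perp^2k_\perp^2)^2}.\tag{23}$$

In the thermodynamic limit we first integrate over $k_\perp$. We then use

$$\int_{\mathbb R}(1+x^4)^{-1/2}dx=2\int_{\mathbb R}(1+x^4)^{-3/2}dx=\frac{\Gamma(1/4)^2}{2\sqrt\pi}.$$

Every infinite-volume limit point of the interacting susceptibility thus obeys

$$\chi_{\rm f}=\frac{3\,\Gamma(1/4)^2}{128\,\pi^{3/2}}\;\frac{\zeta^2}{v_\perp\sqrt{v_\parallel|\Delta|}}\,\big[1+O(|\lambda|^\omega)\big].\tag{24}$$

Here $\omega$ is any number below $1/2$, and $|U|<U_0(\omega)$.

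At $\lambda=0$, the sum over $k_\perp$ follows from

$$\frac1L\sum_k\frac1{k^2+x^2}=\frac{\sinh xL}{2x(\cosh xL-\cos\theta)}.$$

Put $\varrho=v_\parallel L_\perp/(v_\perp L_\parallel^2)$ and $q_n=2\pi n+\theta_\parallel$. Then

$$\chi_{\rm f}(0)=\frac{\zeta^2L_\parallel}{8v_\parallel v_\perp}\,\Phi(\varrho)+O(\epsilon^{\omega-1/2}),\qquad \Phi(\varrho)=\sum_{n\in\mathbb Z}\frac1{q_n^2}\,\frac{\sinh\varrho q_n^2}{\cosh\varrho q_n^2-\cos\theta_\perp}.\tag{25}$$

A term with $q_n=0$ is understood as a limit. If both twists are nonzero, Eq. (4) holds uniformly in $\varrho$, and so does Eq. (25). If only one is nonzero, Eq. (25) holds at each fixed $\varrho$, with the same $U_0$.

For antiperiodic boundaries, $\Phi\to1/4$ as $\varrho\to\infty$. In the opposite limit,

$$\Phi\simeq\frac{\sqrt\varrho}{2\pi}\int_{\mathbb R}x^{-2}\tanh(x^2/2)\,dx\qquad(\varrho\to0).$$

These limits are the laws $\chi_{\rm f}\sim L_\parallel$ and $\chi_{\rm f}\sim L_\perp^{1/2}$ of Ref. [6], now with amplitudes and interactions included. For a general nonzero parallel twist, $\Phi(\infty)=1/[4\sin^2(\theta_\parallel/2)]$. Ratios of the saturation values at different twists are therefore independent of the interaction.

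Saturation fails when the direction that sets $\epsilon$ is periodic:

$$\Phi\simeq\frac\varrho2\quad(\theta_\parallel=0,\ \theta_\perp=\pi,\ \varrho\to\infty),\qquad \Phi\simeq\frac1{24\varrho}\quad(\theta_\parallel=\pi,\ \theta_\perp=0,\ \varrho\to0).\tag{26}$$

These limits are taken after the scaling limit. They correspond to $\chi_{\rm f}\propto L_\perp/L_\parallel$ and $\chi_{\rm f}\propto L_\parallel^3/L_\perp$, respectively. They come from a line of allowed momenta through the node, which the lower cutoffs $\pi/L$ used in Ref. [6] exclude. Related effects of twist and shape are known in one-dimensional fidelity [24] and in anisotropic classical models [25].

**Transition driven by the interaction.** The theorem also allows $H_I=H_{\rm int}$, so that $\lambda$ is the distance of the interaction strength from its critical value at fixed hopping. The symmetries now give $M_U=\zeta\sigma_x$. For $w(\mathbf r)=\delta_{\mathbf r,0}$, the exchange contraction yields

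$$\zeta=\frac12\int\frac{d^2k}{(2\pi)^2}\,\frac{2-\cos k_\parallel-\cos k_\perp}{\|h(\mathbf k)\|}+O(U)>0 .$$

For $\lambda>0$ the node is gapped, so Eq. (4) holds in large systems. With $\Delta=\zeta\lambda$, the infinite-volume limit of Eq. (7) is, up to $O(1)$,

$$\frac{\zeta^2}4\int\frac{d^2k}{(2\pi)^2}\,\frac{v_\perp^2k_\perp^2}{[(\Delta+v_\parallel k_\parallel^2)^2+v_\perp^2k_\perp^2]^2}.$$

Both integrations are elementary, and we find

$$\chi_{\rm f}=\frac1{32}\;\frac{\zeta^2}{v_\perp\sqrt{v_\parallel\Delta}}\,\big[1+O(\lambda^\omega)\big].\tag{27}$$

## IV. CONCLUSIONS

We have proved the anisotropic scaling law for the fidelity susceptibility of weakly interacting lattice fermions at band-touching points with $\kappa>1$. The interaction changes only the location of the critical point and finitely many coefficients of a free Hamiltonian. That Hamiltonian determines the scaling functions of the divergent $\chi_l$, and of the fidelity for $|\delta|\le a\epsilon$, up to errors smaller by a power of $\epsilon$. For the semi-Dirac model this gives the exact amplitudes (24) and (27) and the crossover function (25). It also shows that saturation with the longer side depends on the boundary conditions.

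The proof does not cover non-Gaussian critical points, the gapless side of the merging transition in infinite volume, or overlaps across the transition in the thermodynamic limit. For quenches, it controls the static coefficients $\chi_{2r+2}$ but not the real-time evolution.

## References

[1] P. Zanardi and N. Paunković, Phys. Rev. E **74**, 031123 (2006).

[2] L. Campos Venuti and P. Zanardi, Phys. Rev. Lett. **99**, 095701 (2007).

[3] S.-J. Gu, Int. J. Mod. Phys. B **24**, 4371 (2010).

[4] C. De Grandi, V. Gritsev and A. Polkovnikov, Phys. Rev. B **81**, 012303 (2010).

[5] A. F. Albuquerque, F. Alet, C. Sire and S. Capponi, Phys. Rev. B **81**, 064418 (2010).

[6] V. Mukherjee and A. Dutta, Phys. Rev. B **83**, 214302 (2011); arXiv:1101.1713.

[7] M. M. Rams and B. Damski, Phys. Rev. Lett. **106**, 055701 (2011).

[8] V. Mukherjee, A. Dutta and D. Sen, Phys. Rev. B **85**, 024301 (2012).

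[9] M. Adamski, J. Jędrzejewski and T. Krokhmalskii, arXiv:1502.05268.

[10] C. A. S. Almeida, arXiv:2604.01515.

[11] X. He, J. Gong and Z. Zou, arXiv:2612.26324.

[12] L. Wang, Y.-H. Liu, J. Imriška, P. N. Ma and M. Troyer, Phys. Rev. X **5**, 031007 (2015).

[13] B. Dóra, I. F. Herbut and R. Moessner, Phys. Rev. B **88**, 075126 (2013).

[14] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985).

[15] A. Abdesselam and V. Rivasseau, Lett. Math. Phys. **44**, 77 (1998).

[16] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[17] A. Giuliani, V. Mastropietro and S. Rychkov, J. High Energy Phys. **01** (2021) 026.

[18] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **293**, 301 (2010).

[19] V. Mastropietro, J. Stat. Phys. **157**, 830 (2014).

[20] A. Giuliani, V. Mastropietro and M. Porta, Commun. Math. Phys. **384**, 997 (2021).

[21] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **324**, 179 (2013).

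[22] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); W. De Roeck and M. Salmhofer, arXiv:1712.00977, Appendix A.

[23] L. Campos Venuti, H. Saleur and P. Zanardi, Phys. Rev. B **79**, 092405 (2009).

[24] M. Thakurathi, D. Sen and A. Dutta, Phys. Rev. B **86**, 245424 (2012).

[25] S. Caracciolo, A. Gambassi, M. Gubinelli and A. Pelissetto, Eur. Phys. J. B **34**, 205 (2003).
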